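# Density of States Asymmetry and Boundary Resistance of a Ferromagnetic–Nonferromagnetic Metal Interface at Arbitrary Mean Free Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary resistance of a ferromagnet depends on where the potential is measured, because the asymmetry $\beta$ of the density of states (DOS) differs from the conduction asymmetry $\alpha$. Existing formulas for this dependence require a spin diffusion length $l_{\rm sd}$ much longer than the mean free paths $\lambda_{\uparrow,\downarrow}$. We remove this restriction by solving the two-channel Boltzmann equation at a diffusely scattering interface. For arbitrary Fermi surfaces and probe positions, the resistance is given by a series that converges geometrically with ratio at most $1/2$, whatever the material parameters. It takes closed form when the minority channel is diffusive. For spherical Fermi surfaces the potential has a purely exponential tail only above a threshold, which is $l_{\rm sd}/\lambda_\uparrow=\sqrt{(2+\alpha)/3}$ for $\lambda_\downarrow\ll\lambda_\uparrow$. Below it the tail is $e^{-x/\lambda_\uparrow}/(x\ln^2x)$. In both regimes the tail is proportional to $\beta-\alpha_*$, with an explicit $\alpha_*$ that in general differs from $\alpha$. Spin valves are also treated.

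PACS numbers: 72.25.Ba, 72.25.Mk, 73.40.Cg, 73.40.Jn

## I. Introduction

A current that crosses the surface of a ferromagnetic metal must change its spin polarization. The spin accumulation needed for this conversion costs an extra voltage [1,2], which underlies perpendicular giant magnetoresistance. The standard description is the two-channel diffusion theory, derived by Valet and Fert [3] for $l_{\rm sd}\gg\lambda_{\uparrow,\downarrow}$.

The channels differ both in conductivity $\sigma_s$ and in DOS $N_s$:

$$
\alpha=\frac{\sigma_\uparrow-\sigma_\downarrow}{\sigma_\uparrow+\sigma_\downarrow},\qquad
\beta=\frac{N_\uparrow-N_\downarrow}{N_\uparrow+N_\downarrow}.\tag{1}
$$

Krotkov and Dzero [4] showed that the electric potential has a tail proportional to $(\beta-\alpha)e^{-x/l_{\rm sd}}$. The resistances measured next to and far from a boundary between metals 1 and 2 are then related by

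$$
R_{I0}=R_{I\infty}\,\frac{\beta_1-\beta_2}{\alpha_1-\alpha_2}.\tag{2}
$$

Potential profiles with screening and resistive contacts were studied in [5–7], also within diffusion theory.

That theory does not apply within a mean free path of the interface. In permalloy, where $l_{\rm sd}\approx\lambda_\uparrow$ [8,9], it has no small parameter at any distance. The Boltzmann equation has been solved numerically for such conditions [10,11], and the Valet–Fert resistance was found to remain a good approximation [10]. Analytic kinetic treatments exist without spin flips [12] and for one-dimensional motion [13]. With two unequal mean free paths in three dimensions one meets the matrix Wiener–Hopf problem of two-group neutron transport. This has been reduced to coupled singular or nonlinear integral equations, which are solved by iteration [14,15].

Here we find the position-dependent resistance without assuming $l_{\rm sd}\gg\lambda_{\uparrow,\downarrow}$. The main step is a reduction of the matrix problem to scalar factors and an operator whose spectrum always lies in $[1/3,1]$. Section II formulates the model. Section III gives the results for one interface, for the tail of the potential and for spin valves. Section IV discusses their scope, and the Appendix contains the derivations.

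## II. Basic Equations

We measure electrochemical potentials in volts and write $\phi=-U$, where $U$ is the electric potential. Resistances refer to unit area.

An electron of spin $s$ has lifetime $\tau_s$. Each collision randomizes its momentum and flips its spin with probability $\varepsilon_s>0$. Let $\ell=|v_x|\tau_s$, with $0<\ell\le\lambda_s$, and let $\langle\dots\rangle$ be the DOS-weighted average over the Fermi surface of spin $s$. The surfaces are arbitrary apart from symmetry under $\mathbf v\to-\mathbf v$. For a sphere, $\ell$ is uniform on $(0,\lambda_s)$.

The electrochemical potentials $g_s^\pm(x,\ell)$ of right and left movers obey

$$
\pm\ell\,\partial_xg_s^\pm=S_s-g_s^\pm,\qquad
S_s=(1-\varepsilon_s)\mu_s+\varepsilon_s\mu_{-s},\qquad
\mu_s=\tfrac12\langle g_s^++g_s^-\rangle .\tag{3}
$$

With $w_s=e^2N_s/\tau_s$, the conductivities are $\sigma_s=w_s\langle\ell^2\rangle$ and the Sharvin conductances are $C_s=w_s\langle\ell\rangle/2$. We put $\sigma=\sigma_\uparrow+\sigma_\downarrow$. Detailed balance requires $w_\uparrow\varepsilon_\uparrow=w_\downarrow\varepsilon_\downarrow\equiv\Gamma$. Define

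$$
\frac1{l_{\rm sd}^2}=\frac{\Gamma}{\sigma_\uparrow}+\frac{\Gamma}{\sigma_\downarrow},\qquad
\frac1\gamma=\frac1\Gamma-\frac1{w_\uparrow}-\frac1{w_\downarrow}.\tag{4}
$$

Our only restriction on the rates is $\gamma>0$, that is, $\varepsilon_\uparrow+\varepsilon_\downarrow<1$. It says that a collision leaves some memory of the spin.

The currents $j_s=w_s\langle\ell(g_s^--g_s^+)\rangle/2$ satisfy

$$
\partial_xj_s=q_s,\qquad q_\uparrow=-q_\downarrow=q=\Gamma m=\gamma(S_\uparrow-S_\downarrow),\tag{5}
$$

where $m=\mu_\uparrow-\mu_\downarrow$. Also $\mu_s=S_s+q_s/w_s$. As in [4], we impose electroneutrality:

$$
\phi=n_\uparrow\mu_\uparrow+n_\downarrow\mu_\downarrow,\qquad n_{\uparrow,\downarrow}=\tfrac12(1\pm\beta).\tag{6}
$$

Metal 1 occupies $x<0$ and metal 2 occupies $x>0$. The interface conserves spin and scatters diffusely. An electron arriving from metal $i$ crosses with probability $C_s^I/C_{is}$, where $0<C^I_s\le\min_iC_{is}$. Electrons leaving the interface into metal $i$ then have a direction-independent potential $b_{is}$.

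Let $o_{is}$ be the flux-averaged potential of the arriving electrons. The current can be written in three ways:

$$
j_s(0)=C_{1s}(b_{1s}-o_{1s})=C_s^I(o_{2s}-o_{1s})=C_{2s}(o_{2s}-b_{2s}).
$$

Hence (compare [16])

$$
b_{2s}-b_{1s}=r_sj_s(0),\qquad r_s=\frac1{C_s^I}-\frac1{C_{1s}}-\frac1{C_{2s}}.\tag{7}
$$

It therefore suffices to solve (3) for $x>0$ with $g_s^+(0)=b_s$ and total current $j=\sigma E$. At infinity $g_s^\pm-E(x\mp\ell)$ must tend to a common constant. We write $b=b_\uparrow-b_\downarrow$ and $\bar b=(b_\uparrow+b_\downarrow)/2$.

Let $\xi_s=S_s-b_s$ for $x>0$ and $\xi_s=0$ for $x<0$. Integrating (3) along trajectories shows that $\mu_s-b_s$ is the convolution of $\xi_s$ with $\langle e^{-|x|/\ell}/2\ell\rangle$. Thus

$$
A_s\xi_s=-q_s,\qquad q=\gamma(b+\xi_\uparrow-\xi_\downarrow)\qquad(x>0),\tag{8}
$$

where $A_s$ is the convolution with Fourier symbol

$$
A_s(k)=w_s\left\langle\frac{k^2\ell^2}{1+k^2\ell^2}\right\rangle .\tag{9}
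$$

For a sphere, $A_s=w_s[1-\arctan(k\lambda_s)/k\lambda_s]$. Diffusion theory replaces $A_s$ by $\sigma_sk^2$.

## III. Results

For a positive even function $\Phi(k)$, denote its scalar Wiener–Hopf factor by

$$
[\Phi](z)=\exp\left(\frac z\pi\int_0^\infty\frac{\ln\Phi(k)}{k^2+z^2}\,dk\right),\qquad {\rm Re}\,z>0.\tag{10}
$$

It is analytic, has no zeros, and satisfies $|[\Phi](ik)|^2=\Phi(k)$. We need

$$
u_0=\gamma^{-1/2},\qquad u_s=[1/A_s],\qquad \omega=[\Omega],\qquad
\Omega=\frac1\gamma+\frac1{A_\uparrow}+\frac1{A_\downarrow}.\tag{11}
$$

For a sphere, $u_s=w_s^{-1/2}H(1/z\lambda_s)$, where $H$ is Chandrasekhar's function for conservative scattering [17].

Let $T_f$ be the operator on $x>0$ that multiplies the Laplace transform by $f(z)$, and let $T_f^\dagger$ be its transpose. Put

$$
\psi_s=\sqrt{\sigma_s}\,T_{u_s}1,\qquad G_s=T_{u_s}T_{u_s}^\dagger,\qquad\theta_i=u_i/\omega .
$$

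The first two are the Milne solution and the Green function of a single channel.

The solution rests on an operator inequality in $L^2(0,\infty)$, valid for all parameters and Fermi surfaces:

$$
\tfrac13\le\Pi\le1,\qquad \Pi=\sum_{i=0,\uparrow,\downarrow}T_{\theta_i}T_{\theta_i}^\dagger .\tag{12}
$$

The half-space problem has a unique solution. Its spin-flip rate is $q=bq_b+Eq_E$, where

$$
\begin{pmatrix}q_b\\ q_E\end{pmatrix}
=\frac32\,T_{1/\omega}^\dagger\sum_{n=0}^\infty\left(1-\tfrac32\Pi\right)^nT_{1/\omega}
\begin{pmatrix}1\\ \psi_\uparrow-\psi_\downarrow\end{pmatrix}.\tag{13}
$$

By (12), keeping $n$ terms of the sum leaves a relative error of at most $2^{-n}$ in the mean-square norm of that sum.

The spin current at the boundary and the potential are

$$
j_\uparrow(0)-j_\downarrow(0)=\tilde\alpha j-\tfrac12\Lambda b,\qquad
\phi(x)=\bar b+\tfrac12\tilde\beta(x)\,b+j\left[\frac x\sigma+\varrho(x)\right],\tag{14}
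$$

with

$$
\Lambda=4\int_0^\infty q_b\,dx,\qquad
\tilde\alpha=\alpha-\frac2\sigma\int_0^\infty q_E\,dx,\tag{15}
$$

$$
\tilde\beta(x)=\beta-2Qq_b,\qquad
\sigma\varrho(x)=n_\uparrow\psi_\uparrow+n_\downarrow\psi_\downarrow-x-Qq_E .\tag{16}
$$

Here $Q=n_\uparrow(G_\uparrow-1/w_\uparrow)-n_\downarrow(G_\downarrow-1/w_\downarrow)$. The limits of the two profiles obey the exact relations

$$
\tilde\beta(\infty)=\tilde\alpha,\qquad
\sigma\varrho(\infty)=\frac{\Lambda}{4\gamma}-\frac1\pi\int_0^\infty\frac{dk}{k^2}\,
\ln\frac{A_\uparrow A_\downarrow\Omega}{\sigma k^2}.\tag{17}
$$

### A. A Single Interface

Following Rashba [6], we use the current polarization $P$ at the interface as the unknown. Equation (14) and its mirror image give

$$
b_2=2j(\tilde\alpha_2-P)/\Lambda_2,\qquad b_1=2j(P-\tilde\alpha_1)/\Lambda_1 .
$$

With $r=(r_\uparrow+r_\downarrow)/4$ and $r'=(r_\uparrow-r_\downarrow)/4$, Eq. (7) reads $b_2-b_1=2j(r'+rP)$ and $\bar b_2-\bar b_1=j(r+r'P)$. Therefore

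$$
P=\frac{\tilde\alpha_1/\Lambda_1+\tilde\alpha_2/\Lambda_2-r'}{1/\Lambda_1+1/\Lambda_2+r}.\tag{18}
$$

The denominator is positive even when $r<0$ (see Appendix).

Subtracting the series resistances from $[\phi(x_2)-\phi(x_1)]/j$ gives our main result. For any probe positions $x_1\le0\le x_2$,

$$
\boxed{\,R_{I12}=r+r'P+\sum_{i=1,2}\left[\varrho_i(|x_i|)+\tilde\beta_i(|x_i|)\,\frac{\tilde\alpha_i-P}{\Lambda_i}\right].}\tag{19}
$$

When all mean free paths tend to zero at fixed $\sigma_s$ and $\Gamma$,

$$
\Lambda\to\frac{\sigma(1-\alpha^2)}{l_{\rm sd}},\qquad\tilde\alpha\to\alpha,\qquad\varrho\to0,\qquad
\tilde\beta\to\alpha+(\beta-\alpha)e^{-x/l_{\rm sd}}.\tag{20}
$$

At fixed transmission probabilities $r$ and $r'$ vanish too. Equation (19) then becomes the formula of [4], whose two extremes are related by (2).

Away from this limit, $R_{I\infty}$ still has the algebraic form of the Valet–Fert result, with changed constants. A good fit to that form therefore does not show that transport is diffusive.

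The series can be avoided in two cases.

*Normal metal.* Here $A_\uparrow=A_\downarrow=A$, $\tilde\alpha=\tilde\beta=0$, and

$$
\Lambda=\frac{4\gamma}\pi\int_0^\infty\frac{dk}{k^2}\ln\left(1+\frac A{2\gamma}\right),\qquad
\sigma\varrho(x)=\psi(x)-x.\tag{21}
$$

For a sphere, $\sigma\varrho/\lambda$ is the classical Hopf function, which rises from $1/\sqrt3$ to $0.7104$ [17].

*Ferromagnet with a diffusive minority channel.* Let the majority channel be arbitrary, and let the minority electrons have a single value $\ell=\lambda_\downarrow$. They then obey a diffusion equation exactly, and their boundary condition adds $\lambda_\downarrow/\sigma_\downarrow$ to $r_\downarrow$. Put $\gamma_0=\Gamma/(1-\varepsilon_\uparrow)$ and $\nu=\sqrt{\gamma_0/\sigma_\downarrow}$. Define an angle $0<\vartheta<\pi/2$ by

$$
\ln\tan\frac\vartheta2=-\frac1\pi\int_0^{\pi/2}\ln\left(1+\frac{A_\uparrow(\nu\tan t)}{\gamma_0\sin^2t}\right)dt .\tag{22}
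$$

With $B(k)=A_\uparrow(k)+\gamma_0k^2/(k^2+\nu^2)$, we find

$$
\begin{gathered}
\Lambda=4\sqrt{\gamma_0\sigma_\downarrow}\cos\vartheta,\qquad
\tilde\alpha=1-2\sqrt{\sigma_\downarrow/\sigma}\,\sin\vartheta,\\
\sigma\varrho(\infty)=\frac1\pi\int_0^\infty\frac{dk}{k^2}\ln\frac{\sigma k^2}{B}-\frac{1-\cos\vartheta}\nu ,
\end{gathered}\tag{23}
$$

$$
1+\tilde\beta(0)=(1+\beta)\frac{1-\sqrt{\varepsilon_\uparrow}\sin\vartheta}{1-\varepsilon_\uparrow},\qquad
\varrho(0)=\frac{(1+\beta)\sqrt{\varepsilon_\uparrow}\cos\vartheta}{2(1-\varepsilon_\uparrow)\sqrt{\gamma_0\sigma}}.\tag{24}
$$

Equations (19) and (21)–(24) give both $R_{I0}$ and $R_{I\infty}$ in closed form. The full profile is given in the Appendix. Equations (23) are also the limit $\lambda_\downarrow\to0$ for a minority Fermi surface of any shape.

As a check, $A_\uparrow=\sigma_\uparrow k^2$ in (22) gives $\cos^2\vartheta=\sigma_\uparrow/\sigma$. With $\varepsilon_\uparrow\to0$, Eqs. (23) and (24) then reproduce (20).

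### B. The Tail of the Potential

Take spherical Fermi surfaces with any $\lambda_\uparrow>\lambda_\downarrow$, and let

$$
F(t)=\frac{t^2\,{\rm artanh}\,t}{3({\rm artanh}\,t-t)},\qquad F(0)=1,\quad F(1)=\tfrac13 .
$$

The behavior at large $x$ depends on whether

$$
\frac{l_{\rm sd}^2}{\lambda_\uparrow^2}>\frac{1-\alpha}6+\frac{1+\alpha}2\,F(\lambda_\downarrow/\lambda_\uparrow).\tag{25}
$$

If (25) holds, then $m\simeq m_0e^{-x/l}$, where $l>\lambda_\uparrow$ is the unique root of

$$
\frac{l_{\rm sd}^2}{l^2}=\frac{1-\alpha}2F(\lambda_\uparrow/l)+\frac{1+\alpha}2F(\lambda_\downarrow/l).\tag{26}
$$

If the opposite strict inequality holds, there is no spin diffusion mode. Instead

$$
m\simeq m_0\,\frac{e^{-x/l}}{(x/l)\ln^2(x/l)},\qquad l=\lambda_\uparrow .\tag{27}
$$

That the number of discrete modes can change is known in two-group neutron transport [18]. Equation (25) locates the change for spin accumulation.

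In both regimes $m_0$ is a nonzero linear form in $b$ and $j$, so it vanishes for only one ratio $b:j$. The deviation of the potential from its linear asymptote is

$$
\delta\phi\simeq\tfrac12(\beta-\alpha_*)\,m,\qquad
1+\alpha_*=(1+\alpha)\frac{l^2}{l_{\rm sd}^2}F(\lambda_\downarrow/l).\tag{28}
$$

The leading tail thus disappears at $\beta=\alpha_*$, which replaces the condition $\beta=\alpha$ of [4]. For short mean free paths, $F\simeq1-4t^2/15$ gives

$$
\alpha_*-\alpha\simeq\frac2{15}(1-\alpha^2)\frac{\lambda_\uparrow^2-\lambda_\downarrow^2}{l_{\rm sd}^2}.
$$

For $\lambda_\downarrow\to0$ the threshold is reached at

$$
\frac{l_{\rm sd}}{\lambda_\uparrow}=\sqrt{\frac{2+\alpha}3},\qquad
\varepsilon_\uparrow=\frac{1-\alpha}{2(2+\alpha)},\qquad
\alpha_*=\frac{1+2\alpha}{2+\alpha}.\tag{29}
$$

For $\alpha=0.8$ this means $l_{\rm sd}=0.97\lambda_\uparrow$, where only one majority collision in 28 flips the spin.

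Reported values for permalloy are $\lambda_\uparrow\approx4.6$ nm and $\lambda_\downarrow\lesssim0.6$ nm [8], and $l_{\rm sd}\approx4.3$ nm with $\alpha\approx0.8$ [9]. They place it near the threshold. Since they come from different samples and temperatures, they do not decide on which side it lies.

### C. Spin-valve Structures

Consider two identical semi-infinite ferromagnets separated by a normal spacer without spin flips. The spacer may be ballistic or diffusive. By linearity, the potentials emitted into its two ends differ by $2R_Nj_s$, with a constant $R_N$.

The spacer and its boundaries act as one diffuse interface, with $r$ replaced by $2r+R_N$. For parallel moments, $r'$ is replaced by $2r'$. For antiparallel moments it is replaced by zero, while $\tilde\alpha$ and $\tilde\beta$ change sign in one ferromagnet, so that $P=0$.

Place a probe at depth $x$ in each ferromagnet. Equations (18) and (19) give the antiparallel minus the parallel resistance:

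$$
\Delta R(x)=\frac{4(\tilde\alpha-r'\Lambda)\,(\tilde\beta(x)-r'\Lambda)}{\Lambda\,[2+\Lambda(2r+R_N)]}.\tag{30}
$$

The ratio $\Delta R(x)/\Delta R(\infty)$ is independent of the spacer. At $x=0$ it equals $(\tilde\beta(0)-r'\Lambda)/(\tilde\alpha-r'\Lambda)$, which is the kinetic counterpart of $\beta/\alpha$.

## IV. Conclusions

We have extended the position-dependent boundary resistance of [4] from the diffusive limit to arbitrary mean free paths. The general answer is a uniformly convergent series. We obtain finite closed forms only for a normal metal and for a diffusive minority channel.

A distant measurement sees only renormalized Valet–Fert constants, but the potential profile changes qualitatively. Its tail is governed by $\beta-\alpha_*$, and below the threshold (25) its decay length is the majority mean free path, independently of the spin-flip rate. These changes cannot be absorbed into interface resistances.

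The results assume momentum-randomizing collisions, a diffuse spin-conserving interface and distances beyond the screening length. Specular interfaces and ferromagnetic layers of finite thickness are not covered.

## Appendix: General Solution of the Equations

A hat denotes the Laplace transform. The symbols $A_s$ and $\Omega$ are continued by $k^2=-z^2$.

### 1. Scalar factors

Let $\mathcal W$ be the algebra of constants plus Laplace transforms of functions integrable with weight $e^{\delta x}$. Let $\mathcal C$ be the Banach space of continuous functions that are $O(e^{-\delta x})$. The number $\delta>0$ is decreased when necessary. We use two classical facts.

(i) *Factorization* [19]. Let an even $\Phi$ be a constant plus the Fourier transform of an exponentially integrable function. If $\Phi$ is positive on the real axis, including infinity, then $[\Phi]^{\pm1}\in\mathcal W$.

(ii) *Bode's relation* [20]. For $k>0$,

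$$
\arg[\Phi](ik)=\frac1{2\pi}\int_{-\infty}^\infty\frac{d\ln\Phi(ke^t)}{dt}\,\ln\coth\frac{|t|}2\,dt .\tag{A1}
$$

The weight $\ln\coth(|t|/2)$ is positive and has integral $\pi^2/2$.

Apply (i) to $A_s(1+k^2)/k^2$ and to $\Omega k^2/(1+k^2)$, in any unit of length. Each of $u_s$ and $\omega$ is then $(1+z)/z$ times an invertible element of $\mathcal W$. Hence $\theta_i$, $1/u_s$ and $1/\omega$ lie in $\mathcal W$, and the last two vanish at $z=0$. Moreover $u_s\simeq1/(z\sqrt{\sigma_s})$ as $z\to0$, so $\psi_s=x+a_s+O(e^{-\delta x})$ with a constant $a_s$.

On the half-line, $A_s=T_{1/u_s}^\dagger T_{1/u_s}$, and $T^\dagger_{1/u_s}1=0$. For $f\in\mathcal C$ it follows that

$$
A_s\psi_s=0,\qquad A_sG_sf=f,\qquad (G_sf)(\infty)=\frac1{\sigma_s}\int_0^\infty\psi_sf\,dx .\tag{A2}
$$

The last relation holds because the kernel of $T_{u_s}$ differs from $\sigma_s^{-1/2}$ by a delta function and an integrable function.

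### 2. Proof of (12)

On the imaginary axis $\sum_i|\theta_i|^2=1$. The operator $T^\dagger_{\theta_i}$ multiplies the Fourier transform by $\bar\theta_i$ and then restricts to $x>0$. Therefore

$$
(y,\Pi y)=\sum_i\|T_{\theta_i}^\dagger y\|^2\le\|y\|^2 .
$$

For the lower bound, note that each term averaged in (9) has logarithmic slope in $[0,2]$. Positive sums preserve such bounds. Thus $1/\gamma$, $1/A_s$ and $\Omega$ have slopes in $[-2,0]$. By (A1), all of $u_0,u_\uparrow,u_\downarrow,\omega$ have arguments in $[-\pi/2,0]$ at $z=ik$, $k>0$.

Two vectors in one quadrant have a nonnegative scalar product. On the imaginary axis, $\Theta=\sum_i\theta_i$ therefore satisfies

$$
|\Theta|^2\ge\sum_i|\theta_i|^2=1,\qquad {\rm Re}\,\Theta\ge0 .
$$

The bounded harmonic function ${\rm Re}\,\Theta$ is then positive in the right half-plane, so $\Theta$ has no zeros there. The maximum principle gives $|1/\Theta|\le1$. Hence

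$$
\|y\|=\|T_{1/\Theta}^\dagger T_\Theta^\dagger y\|\le\sum_i\|T_{\theta_i}^\dagger y\|\le\sqrt{3\,(y,\Pi y)} .
$$

This proves (12). It follows that $\|1-\tfrac32\Pi\|\le\tfrac12$ and $\Pi^{-1}=\tfrac32\sum_n(1-\tfrac32\Pi)^n$.

### 3. Construction and uniqueness

For any $q\in\mathcal C$, Eq. (A2) shows that

$$
\xi_s=E\psi_s-G_sq_s\tag{A3}
$$

solves the first equation in (8). The second becomes

$$
(\gamma^{-1}+G_\uparrow+G_\downarrow)\,q=b+E(\psi_\uparrow-\psi_\downarrow).\tag{A4}
$$

The operator on the left is $T_\omega\Pi T_\omega^\dagger$. So (13) solves (A4), provided it lies in $\mathcal C$.

To verify this, note first that $\chi_b=T_{1/\omega}1$ and $\chi_E=T_{1/\omega}(\psi_\uparrow-\psi_\downarrow)$ lie in $\mathcal C$, because $1/\omega$ vanishes at zero. Splitting the full-line identity $\sum_i|\theta_i|^2=1$ at $x=0$ gives $\Pi=1-\sum_iH_i^2$. Here $H_i$ has kernel $t_i(x+x')$, where $t_i$ is the regular part of the kernel of $T_{\theta_i}$.

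The norm of $H_i$ on $\mathcal C$ is at most $\int e^{\delta x}|t_i|\,dx$. Approximating $t_i$ by sums of exponentials shows that $H_i$ is compact. By (12), $\Pi$ is injective on $\mathcal C\subset L^2$. The Fredholm alternative makes it invertible on $\mathcal C$, so $q\in\mathcal C$.

Integrating (5) gives $j_\uparrow(0)-j_\downarrow(0)=\alpha j-2\int q\,dx$, which yields (15). Substituting $\mu_s=b_s+\xi_s+q_s/w_s$ into (6) yields (16).

Since $q\to0$, both channels have the same asymptote. Averaging it with weights $\sigma_s/\sigma$ and using (A2), we get

$$
\phi\simeq\bar b+\frac{\alpha b}2+E\Big(x+\sum_s\frac{\sigma_sa_s}\sigma\Big)-\frac1\sigma\int_0^\infty(\psi_\uparrow-\psi_\downarrow)\,q\,dx .\tag{A5}
$$

Both $\int(\psi_\uparrow-\psi_\downarrow)q_b\,dx$ and $\int q_E\,dx$ equal $(\chi_E,\Pi^{-1}\chi_b)$. This proves $\tilde\beta(\infty)=\tilde\alpha$.

For uniqueness, take a solution with $j=0$ and define $J=\tfrac12\sum_sw_s\langle\ell[(g_s^+)^2-(g_s^-)^2]\rangle$. Equation (3) gives

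$$
\partial_xJ=-\sum_{s,\pm}w_s\langle(g_s^\pm-\mu_s)^2\rangle-2\Gamma m^2 .
$$

Since $J(\infty)=0$, we have $J(0)\ge0$, with equality only for constant $g$. If $b_\uparrow=b_\downarrow=0$, then also $J(0)\le0$, so $g=0$. This proves uniqueness.

If instead $b\ne0$, the Cauchy–Schwarz inequality gives $0<J(0)\le\sum_sC_s(b_s^2-o_s^2)$. Insert $o_s=b_s+j_s(0)/C_s$ and $j_\downarrow(0)=-j_\uparrow(0)=\Lambda b/4$. The result is

$$
\frac1\Lambda>\frac18\left(\frac1{C_\uparrow}+\frac1{C_\downarrow}\right).
$$

Because $r_s\ge-\tfrac12(1/C_{1s}+1/C_{2s})$, the denominator of (18) is positive.

### 4. Closed forms

In a normal metal $q_E=0$, and $\eta=\xi_\uparrow-\xi_\downarrow$ obeys $(A+2\gamma)\eta=-2\gamma b$. Let $h=[2\gamma/(A+2\gamma)]$, so that $h(0)=1$. Then $\eta=-bT_hT_h^\dagger1$ and $\hat q=\gamma b(1-h(z))/z$. The limit $z\to0$ gives (21).

Now let the minority channel have a single $\ell$. Equation (3) gives $g_\downarrow^\pm=\mu_\downarrow\mp\lambda_\downarrow\mu_\downarrow'$ and $\sigma_\downarrow\mu_\downarrow''=-q$. We redefine $b_\downarrow$ as $\mu_\downarrow(0)$, which adds $\lambda_\downarrow/\sigma_\downarrow$ to $r_\downarrow$. Since $q=\gamma_0(S_\uparrow-\mu_\downarrow)$, we can solve for $\mu_\downarrow$:

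$$
\mu_\downarrow=b_\uparrow+\frac\nu2\int_0^\infty e^{-\nu|x-x'|}\xi_\uparrow(x')\,dx'+ce^{-\nu x},\qquad
c=-b-\frac\nu2\hat\xi_\uparrow(\nu).\tag{A6}
$$

The majority equation becomes $B\xi_\uparrow=\gamma_0ce^{-\nu x}$. The symbol $B$ has the one-channel form (9), with an extra group of weight $\gamma_0$ at $\ell=1/\nu$ and total conductivity $\sigma$. With $v=[1/B]$, Eq. (A2) gives

$$
\hat\xi_\uparrow(z)=v(z)\left[\frac{\sqrt\sigma E}z+\frac{\gamma_0c\,v(\nu)}{z+\nu}\right].\tag{A7}
$$

Substitute $k=\nu\tan t$ in (10) and use $\int_0^{\pi/2}\ln\sin^2t\,dt=-\pi\ln2$. This shows that $\sqrt{\gamma_0}\,v(\nu)=2\tan(\vartheta/2)$. Setting $z=\nu$ in (A7) and using (A6), we find

$$
c=-\cos^2\frac\vartheta2\left(b+E\sqrt{\sigma/\gamma_0}\,\tan\frac\vartheta2\right).
$$

Together with $\phi=\mu_\downarrow+n_\uparrow q/\Gamma$, Eqs. (A6) and (A7) now give the full profile. In particular,

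$$
j_\downarrow(0)=-\sigma_\downarrow\nu(b+2c)=\sqrt{\gamma_0\sigma_\downarrow}\,b\cos\vartheta+\sqrt{\sigma\sigma_\downarrow}\,E\sin\vartheta .
$$

This and the expansion of (A7) at $z=0$ give (23).

At large $z$, $v\to(w_\uparrow+\gamma_0)^{-1/2}=\sqrt{\varepsilon_\uparrow/\gamma_0}$. Hence

$$
\xi_\uparrow(0)=\sqrt{\varepsilon_\uparrow}\left(E\sqrt{\sigma/\gamma_0}\cos\vartheta-b\sin\vartheta\right).
$$

Inserting this in $\phi(0)=b_\downarrow+n_\uparrow(b+\xi_\uparrow(0))/(1-\varepsilon_\uparrow)$ gives (24).

### 5. Short mean free paths

Scale $\ell\to t\ell$ in one or both channels, at fixed $\sigma_s$ and $\Gamma$, and let $t\to0$. In a scaled channel $u_s(z)$ becomes $tu_s(tz)$, and $A_s\to\sigma_sk^2$.

By (A1), the bounded functions $\theta_i(ik)$ and $1/\omega(ik)$ converge pointwise. So $\Pi$ converges strongly, and by (12) so does $\Pi^{-1}$. The functions $u_s-1/(z\sqrt{\sigma_s})$ are uniformly bounded on the imaginary axis and also converge. Thus $|\hat\chi_b|^2$ and $|\hat\chi_E|^2$ are dominated by a multiple of $1/(1+k^2)$, and both $\chi$'s converge in $L^2$.

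It follows that $\Lambda$, $\tilde\alpha$ and $\varrho(\infty)$ converge, and that the profiles converge in mean square on bounded intervals. The limits do not depend on the distribution of $\ell$ in a scaled channel. They can therefore be computed with a single $\ell$, for which the diffusion equation is exact. This proves (20) and the statement following (24).

### 6. The sum rule and the tail

The two-sided Laplace transform of (8) is

$$
M\hat\xi=Y-\frac{\gamma b}z\begin{pmatrix}1\\-1\end{pmatrix},\qquad
M=\begin{pmatrix}A_\uparrow+\gamma&-\gamma\\-\gamma&A_\downarrow+\gamma\end{pmatrix}.\tag{A8}
$$

Here $Y_s=-\tfrac12w_s\langle\hat\xi_s(1/\ell)/(1-z\ell)\rangle$ is the contribution of $x<0$. It is analytic for ${\rm Re}\,z<\delta$ and vanishes at infinity there. Also

$$
\det M=\gamma A_\uparrow A_\downarrow\Omega=\gamma\Delta(z)\Delta(-z),\qquad\Delta=\frac{\omega}{u_\uparrow u_\downarrow}.
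$$

The function $\Delta$ is $z/(1+z)$ times an invertible element of $\mathcal W$.

*The determinant.* Let $\xi^E$ and $\xi^b$ be the solutions with $(E,b)=(1,0)$ and $(0,1)$. Put $D=\hat\xi^E_\uparrow\hat\xi^b_\downarrow-\hat\xi^E_\downarrow\hat\xi^b_\uparrow$. From $\xi_s^E\simeq x+\sigma\varrho(\infty)$ and $\xi^b_\downarrow-\xi_\uparrow^b=1-q_b/\gamma$ we get

$$
z^3D=1+z\left(\sigma\varrho(\infty)-\frac\Lambda{4\gamma}\right)+O(z^2).\tag{A9}
$$

The function $z^2\Delta(z)D(z)$ is analytic for ${\rm Re}\,z>0$. Taking determinants in (A8) continues it analytically to ${\rm Re}\,z<\delta$. It is thus entire, is $o(z^2)$ at infinity, and is bounded on the positive real axis. By Liouville's theorem it is constant, and by (A9) the constant is not zero. Therefore

$$
D=\frac1{z^3}\left[\frac{\sigma k^2}{A_\uparrow A_\downarrow\Omega}\right](z)
={\rm const}\times\frac{\Delta(-z)}{z^2\det M(z)}.\tag{A10}
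$$

Expanding the first form at $z=0$ and comparing with (A9) proves the second relation in (17).

*Singularities.* Now take spheres with $\lambda_\uparrow>\lambda_\downarrow$. Equation (A8) continues $\hat\xi$ to the left half-plane cut along $(-\infty,-1/\lambda_\uparrow]$. In vertical strips $\hat\xi={\rm const}/z+O(|z|^{-2}\ln|z|)$, so the inversion contour may be moved to the left. The pole at zero gives the linear asymptote. Any other pole is a zero of $\Omega$.

If $z^2$ is not real, both $1/A_s$ have nonzero imaginary parts of the same sign. If $z^2<0$, then $\Omega>0$. Zeros can therefore occur only at $z=-1/l$ with $l>\lambda_\uparrow$. At such points

$$
\frac1{A_s}-\frac1{w_s}=-\frac{l^2}{\sigma_s}F(\lambda_s/l),\qquad
\Omega=\frac1\Gamma-l^2\sum_s\frac{F(\lambda_s/l)}{\sigma_s}.\tag{A11}
$$

By (9), $\Omega$ increases from $-\infty$, with positive derivative, as $z^2$ goes from $0$ to $\lambda_\uparrow^{-2}$. It has one simple zero if its endpoint value is positive, and none if that value is negative. Since $\Gamma/\sigma_{\uparrow,\downarrow}=(1\mp\alpha)/2l_{\rm sd}^2$, this gives (25) and (26).

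When there is no zero, the tail comes from the endpoint $z=-1/\lambda_\uparrow$. There $A_\uparrow$ is linear in $\zeta=-\ln(1+z\lambda_\uparrow)$, with analytic coefficients, and everything else in (A8) is analytic. Cramer's rule gives

$$
\hat\xi_s=\frac{c_1\zeta+c_2}{c_3\zeta+c_4}
=\frac{c_1}{c_3}+\frac{c_2c_3-c_1c_4}{c_3(c_3\zeta+c_4)},
$$

with analytic $c_n(z)$. At the endpoint $c_3$ is a nonzero multiple of $A_\downarrow+\gamma=\gamma A_\downarrow\Omega\ne0$.

The leading singularity is thus a multiple of $1/\zeta$. Its jump across the cut at $z=-(1+t)/\lambda_\uparrow$ is proportional to $1/\ln^2t$ as $t\to0$. For small fixed $t_0$ and large $x$,

$$
\int_0^{t_0}\frac{e^{-tx/\lambda_\uparrow}}{\ln^2t}\,dt\simeq\frac{\lambda_\uparrow}{x\ln^2(x/\lambda_\uparrow)} .
$$

This proves (27).

*Amplitudes.* In both regimes the second row of (A8) reads $A_\downarrow\hat\xi_\downarrow-\hat q=Y_\downarrow$, with $A_\downarrow$ and $Y_\downarrow$ analytic at $z=-1/l$. The leading tails therefore satisfy $\delta\xi_\downarrow\simeq q/A_\downarrow$. By (A11),

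$$
\delta\mu_\downarrow\simeq-\frac{\Gamma l^2}{\sigma_\downarrow}F(\lambda_\downarrow/l)\,m .
$$

Adding $n_\uparrow m$ gives (28).

Finally, suppose $m_0$ vanished for both $\xi^E$ and $\xi^b$. By the relation just found and (8), no component of either solution would have the leading singularity at $z=-1/l$. Then $D$ would not have it either. But (A10) shows that $D$ has a pole there above the threshold, and a nonzero $1/\zeta$ term below it. Hence $m_0$ is not identically zero.

## References

1. P. C. van Son, H. van Kempen, and P. Wyder, Phys. Rev. Lett. **58**, 2271 (1987).
2. M. Johnson and R. H. Silsbee, Phys. Rev. B **35**, 4959 (1987).
3. T. Valet and A. Fert, Phys. Rev. B **48**, 7099 (1993).
4. P. Krotkov and M. Dzero, arXiv:cond-mat/0310431 (2003).
5. S. Hershfield and H. L. Zhao, Phys. Rev. B **56**, 3296 (1997).
6. E. I. Rashba, Eur. Phys. J. B **29**, 513 (2002).
7. M. R. Sears and W. M. Saslow, Phys. Rev. B **85**, 014404 (2012).
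8. B. A. Gurney *et al.*, Phys. Rev. Lett. **71**, 4023 (1993).
9. S. Dubois *et al.*, Phys. Rev. B **60**, 477 (1999).
10. D. R. Penn and M. D. Stiles, Phys. Rev. B **72**, 212410 (2005).
11. J. Xiao, A. Zangwill, and M. D. Stiles, Eur. Phys. J. B **59**, 415 (2007).
12. B. Laikhtman and S. Luryi, Phys. Rev. B **49**, 17177 (1994); A. Shpiro and P. M. Levy, Phys. Rev. B **63**, 014419 (2000).
13. R. Mélin and D. Denaro, arXiv:cond-mat/0004355 (2000).
14. D. R. Metcalf and P. F. Zweifel, Nucl. Sci. Eng. **33**, 307 and 318 (1968).
15. C. E. Siewert and Y. Ishiguro, J. Nucl. Energy **26**, 251 (1972); R. L. Bowden, P. F. Zweifel, and R. Menikoff, J. Math. Phys. **17**, 1722 (1976).
16. K. M. Schep *et al.*, Phys. Rev. B **56**, 10805 (1997).
17. S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960).
18. C. E. Siewert and P. S. Shieh, J. Nucl. Energy **21**, 383 (1967).
19. M. G. Krein, Usp. Mat. Nauk **13**, No. 5, 3 (1958).
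20. H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, New York, 1945).
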